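# A short proof of the isomonodromic Laplace transform theorem with coalescing eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Guzzetti's theorem on the Laplace transform of an isomonodromic Fuchsian system with confluent poles. It covers arbitrary exponents, the whole polydisc and the formula for the Stokes matrices. The main step is that the Borel transform of the formal solution satisfies an equation along the Euler vector field in which the confluent poles cancel.

## 1. The theorem

### Setting

Let $\mathbb D=\{u\in\mathbb C^n:\max_j|u_j-u_j^c|\le\epsilon\}$. Write $j\sim k$ if $u_j^c=u_k^c$, and call the equivalence classes *clusters*. Put $\Lambda=\operatorname{diag}(u_1,\dots,u_n)$, $\partial_j=\partial/\partial u_j$ and $E_j=\partial_j\Lambda$. Let $e_1,\dots,e_n$ be the standard basis. For an $n\times n$ matrix $A(u)$, put
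$$B_j=-E_j(A+I),\qquad (\omega_j)_{qk}=\frac{\delta_{qj}-\delta_{kj}}{u_q-u_k}A_{qk}\quad(q\ne k),\qquad(\omega_j)_{kk}=0 .$$

**Hypothesis (H).** The matrices $A$ and $\omega_j$ are holomorphic on an open polydisc $U\supset\mathbb D$, and the system
$$d\Psi=\sum_j\Big(B_j\frac{d(\lambda-u_j)}{\lambda-u_j}+\omega_j\,du_j\Big)\Psi\tag{1}$$
is Frobenius integrable.

Holomorphy of the $\omega_j$ is the vanishing condition $A_{qk}=O(u_q-u_k)$. The coefficient of $\lambda^{-1}d\lambda\wedge du_j$ in the integrability condition, expanded at $\lambda=\infty$, gives
$$\partial_jA=[\omega_j,A].\tag{2}$$
This is the only consequence of integrability used in §§2–6. The right side of (2) has zero diagonal, so the exponents $a_k=A_{kk}$ are constant. Put $B=\operatorname{diag}(a_1,\dots,a_n)$.

System (1) says that $\Psi$ is annihilated by
$$P_0=\partial_\lambda\circ(\Lambda-\lambda)-A,\qquad P_j=\partial_j+E_j\partial_\lambda-\omega_j\quad(1\le j\le n).$$
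The associated irregular system is $\nabla_0Y=\dots=\nabla_nY=0$, where
$$\nabla_0=\partial_z-\Lambda-A/z,\qquad\nabla_j=\partial_j-zE_j-\omega_j.\tag{3}$$
Here $z$ lies on the universal cover $\mathcal R$ of $\mathbb C\setminus\{0\}$.

**Sectors.** Call $\theta\in\mathbb R$ *admissible* if the strips
$$\Sigma_k^\theta=\{\lambda:|\operatorname{Im}(e^{-i\theta}(\lambda-u_k^c))|\le\epsilon\}$$
of different clusters are disjoint. Fix an admissible $\eta$; its admissibility is exactly the bound on $\epsilon$ assumed in [G21]. Let $J$ be the maximal interval of admissible directions containing $\eta$. Put $\tau=3\pi/2-\eta$ and
$$\Pi_\theta=\{z\in\mathcal R:\tfrac\pi2<\arg z+\theta<\tfrac{3\pi}2\},\qquad\mathcal S_h=\bigcup_{\theta\in J-h\pi}\Pi_\theta\quad(h\in\mathbb Z).$$
Thus $\mathcal S_h$ is the sector $\tau+(h-1)\pi<\arg z<\tau+h\pi$, widened to the nearest rays on which $\operatorname{Re}(z(u_j-u_k))=0$ for some $u\in\mathbb D$ and $j\not\sim k$. It is the sector $\widehat{\mathcal S}_{\nu+h\mu}$ of [G21]. Write $j\prec k$ if $\operatorname{Re}(e^{i\tau}(u_j^c-u_k^c))<0$.

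**Selected and singular solutions.** Call $u\in\mathbb D$ *generic* if $u_j-u_k\notin\mathbb Re^{i\eta}$ for all $j\ne k$. These are the points of the $\tau$-cells of [G21]. When $k$ is fixed, write $x=\lambda-u_k$. Cut the $\lambda$-plane along the rays $L_k=u_k+\mathbb R_{\ge0}e^{i\eta}$, and take $\eta-2\pi<\arg x<\eta$. Put
$$\kappa_s=\Gamma(s+1)\quad(s\notin\mathbb Z_{<0}),\qquad\kappa_s=\frac{(-1)^s}{(-s-1)!}\quad(s\in\mathbb Z_{<0}).$$

For generic $u$, the solutions $\Psi_k$ and $\Psi_k^{\rm sing}$ of $P_0\Psi=0$ are specified as follows. The terms "hol" and $O(x)$ denote holomorphic germs.

- If $a_k\notin\mathbb Z$, then $\Psi_k^{\rm sing}=\Psi_k=x^{-a_k-1}(\kappa_{a_k}e_k+O(x))$.
- If $a_k\in\mathbb Z_{<0}$, then $\Psi_k$ has the same form, and $\Psi_k^{\rm sing}=\Psi_k\log x+\mathrm{hol}$. If there is no such singular solution, set $\Psi_k^{\rm sing}=0$.
- If $a_k\in\mathbb Z_{\ge0}$, then $\Psi_k^{\rm sing}=\Psi_k\log x+x^{-a_k-1}(\kappa_{a_k}e_k+O(x))$, with $\Psi_k$ holomorphic at $x=0$.

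The *connection coefficients* are defined in the cut plane by $\Psi_k=c_{jk}\Psi_j^{\rm sing}+\mathrm{hol}$ at $\lambda=u_j$, with $c_{jk}=0$ if $\Psi_j^{\rm sing}=0$.

Let $\gamma_k^\theta$ be the contour that comes from infinity along $\arg x=\theta-2\pi$, follows a small circle counterclockwise, and returns along $\arg x=\theta$. For generic $u$, let $Y_h$ be the matrix with $k$-th column
$$\frac1{2\pi i}\int_{\gamma_k^\theta}e^{z\lambda}\Psi_k^{\rm sing}d\lambda\quad(a_k\notin\mathbb Z_{<0}),\qquad\int_{u_k}^{\infty e^{i\theta}}e^{z\lambda}\Psi_k\,d\lambda\quad(a_k\in\mathbb Z_{<0}).\tag{4}$$
Here $\theta=\eta-h\pi$, and cuts and branches are taken for $\theta$ in place of $\eta$. Finally, put $\alpha_k=e^{-2\pi ia_k}-1$ if $a_k\notin\mathbb Z$, and $\alpha_k=2\pi i$ otherwise.

**Theorem** (Guzzetti). *Assume (H). Then:*

**(0)** *The objects above exist. The solution $\Psi_k$, the singular part of $\Psi_k^{\rm sing}$ and the $c_{jk}$ are unique. Each $\Psi_k$ extends to a holomorphic solution of (1) on $\mathcal P=\{(\lambda,u):u\in\mathbb D,\ \lambda\notin\bigcup_jL_j\}$. The $c_{jk}$ do not depend on $u$, and they vanish for $j\sim k$, $j\ne k$.*

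**(i)** *Each $Y_h$ extends holomorphically to $\mathcal R\times\mathbb D$ and is a fundamental solution of (3).*

**(ii)** *As $z\to\infty$ in any closed subsector of $\mathcal S_h$, uniformly in $u\in\mathbb D$,*
$$Y_h\,z^{-B}e^{-z\Lambda}\sim\sum_{l\ge0}F_l(u)z^{-l},\qquad F_0=I.$$
*The $F_l$ are the coefficients of the formal solution, and are holomorphic on $\mathbb D$. The vector $\kappa_{a_k-l}F_le_k$ is the coefficient of $x^{l-a_k-1}$ in $\Psi_k$, or in the polar part of $\Psi_k^{\rm sing}$ when $l-a_k-1\in\mathbb Z_{<0}$.*

**(iii)** *The Stokes matrices $S_h=Y_h^{-1}Y_{h+1}$ are constant on $\mathbb D$, and $(S_h)_{jk}=\delta_{jk}$ for $j\sim k$.*

**(iv)** *We have*
$$(S_0)_{jk}=e^{2\pi ia_k}\alpha_kc_{jk}\quad(j\prec k),\qquad(S_1^{-1})_{jk}=-e^{2\pi i(a_k-a_j)}\alpha_kc_{jk}\quad(j\succ k).$$
*All other entries of these two matrices are those of $I$.*

Parts (i)–(iv) are the main result, Theorem 7.1, of [G21]. Part (0) contains its Proposition 5.1 and the construction from its Theorem 5.1 on which Theorem 7.1 rests. Section 7 treats the dependence of the singular solutions on $u$.

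### Earlier proofs

For fixed $u$ with distinct coordinates, (iv) is due to Balser, Jurkat and Lutz [BJL] when no $a_k$ is an integer. The general case is in [G16], and also follows from the resurgence results of [LR]. Galkin, Golyshev and Iritani [GGI, Proposition 2.5.1] used the Laplace transform to obtain holomorphic canonical solutions across coalescences for Frobenius manifolds, where $A$ is skew-symmetric. For general $A$, Cotti, Dubrovin and Guzzetti [CDG] proved holomorphy, the asymptotics and (iii) by a direct analysis of the Stokes phenomenon.

The only proof of the whole theorem that I know is [G21]. It uses the Yoshida–Takano normal form [YT] and a case analysis of resonant exponents. It then continues the connection coefficients between cells, perturbs $A$ to $A-\gamma I$, and imports the Stokes formula from [G16].

Sabbah [S] gave a shorter proof of the vanishing statement in (iii) alone. It uses middle extensions of holonomic $\mathcal D$-modules, vanishing cycles, stationary phase with parameters, and Malgrange's description of Stokes matrices.

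### What is new

The contribution is the proof. Rather than extract special solutions from a normal form of (1), we write them down as Borel transforms. We then observe that the Euler field centred at the confluence point is tangent to all the confluent polar hyperplanes. One elementary lemma therefore gives convergence, continuation to the whole polydisc, and regularity at the other poles of the cluster, for all exponents at once. The Stokes formula follows by moving a contour, and the constancy of the $c_{jk}$ is a corollary.

We use only linear ODEs with holomorphic parameters, basic complex analysis and Hankel's integral for $1/\Gamma$. No result of the papers above is assumed, nor any existence theorem for sectorial solutions.

Several ingredients are known, and we reprove them. Lemma 1 and its method come from [CDG, Proposition 19.3]; see also [S, Appendix A]. The series (7) is an associated function in the sense of [BJL], or a major in the sense of Écalle. Rotating Laplace contours is standard in resurgence [LR]. The convergence half of Lemma 2 is of a classical type; compare [GS].

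## 2. The formal solution

Fix $k$. The series $\hat y=e^{u_kz}\sum_{l\ge0}f_l(u)z^{a_k-l}$, with $f_0=e_k$, satisfies $\nabla_0\hat y=0$ exactly when
$$(\Lambda-u_k)f_{l+1}=(a_k-l-A)f_l\qquad(l\ge0).\tag{5}$$

**Lemma 1.** *The recursion (5) has a unique solution holomorphic on $U$. It satisfies*
$$(E_j-\delta_{jk})f_{l+1}=(\partial_j-\omega_j)f_l.\tag{6}$$

*Proof.* First work where the $u_j$ are distinct. The rows $q\ne k$ of (5) determine $(f_{l+1})_q$ from $f_l$. Row $k$ reads
$$l\,(f_l)_k=-\sum_{q\ne k}A_{kq}(f_l)_q .$$
So the $f_l$ exist and are determined by $f_0$. In particular, $(f_1)_q=A_{qk}/(u_k-u_q)$ for $q\neq k$, which is (6) for $l=0$.

Equation (2) and the identity $[\Lambda,\omega_j]=[E_j,A]$ give $[\nabla_0,\nabla_j]=0$. Hence the coefficients
$$g_l=(\partial_j-\omega_j)f_l-(E_j-\delta_{jk})f_{l+1}$$
of $\nabla_j\hat y$ also satisfy (5). Since $g_0=0$, they all vanish. This proves (6).

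Suppose now that $f_l$ is holomorphic on $U$. For each $j\ne k$, row $j$ of (6) shows that $(f_{l+1})_j$ is holomorphic on $U$. The displayed formula for the $k$-th entry then shows the same for $(f_{l+1})_k$. The lemma follows by induction. ∎

Let $F_l$ be the matrix whose $k$-th column is this $f_l$.

## 3. The Borel transform

**Lemma 2.** *Let $W\subset\mathbb C^N$ be open and star-shaped about $p$, and let $\mathcal E=\sum_q(w_q-p_q)\partial/\partial w_q$. Let $M$ be a holomorphic matrix on $W$. Then every formal power series $\psi$ at $p$ with $\mathcal E\psi=M\psi$ converges and extends holomorphically to $W$.*

*Proof.* Take $p=0$. Expand $M=\sum M_m$ and $\psi=\sum\psi_m$ in homogeneous polynomials. Use the supremum norm on a ball about $0$ so small that $C=\sum\|M_m\|<\infty$. From $m\psi_m=\sum_{l\le m}M_{m-l}\psi_l$ we get
$$m\|\psi_m\|\le C\max_{l\le m}\|\psi_l\|.$$
For $m>C$, this forces $\|\psi_m\|\le\max_{l<m}\|\psi_l\|$. The norms are therefore bounded, and $\psi$ converges in the open ball.

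For $w\in W$, the function $v(t)=\psi(tw)$ solves $tv'=M(tw)v$ for small $t>0$. This linear equation is nonsingular on $0<t\le1$. So $v$ continues to $t=1$, and $v(1)$ depends holomorphically on $w$. This is the required extension. ∎

Put $\phi_s=\kappa_sx^{-s-1}$ for $s\notin\mathbb Z_{<0}$, and $\phi_s=\kappa_sx^{-s-1}\log x$ for $s\in\mathbb Z_{<0}$. Define the formal series
$$\Phi_k=\sum_{l\ge0}f_l(u)\,\phi_{a_k-l}(x).\tag{7}$$
Define $\Psi_k=\Phi_k$ if $a_k\notin\mathbb Z$. If $a_k\in\mathbb Z$, define $\Psi_k$ by
$$\Phi_k=\Psi_k\log x+(\text{a polynomial in }1/x).$$
We show in §5 that $\Psi_k$ is the selected solution. In both cases $\Psi_k=x^\rho\psi$, where $\psi$ is a power series in $x$ with coefficients holomorphic on $U$. Here $\rho=-a_k-1$ in the first case and $\rho=0$ in the second.

**Proposition 3.** *The series $\psi$ is the expansion along $x=0$ of a function holomorphic on an open set $W_k$ that contains $\Sigma_k^\theta\times\mathbb D$ for every admissible $\theta$. For $0\le j\le n$, we have $P_j\Psi_k=0$, and $P_j\Phi_k$ is holomorphic on $W_k$.*

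*Proof.* Write $\equiv$ for equality modulo power series in $x$. Direct differentiation gives
$$-\phi_s'\equiv\phi_{s+1},\qquad-(x\phi_s)'\equiv s\phi_s,$$
with equality if $s\notin\mathbb Z$. Therefore, by (5) and (6),
$$P_0\Phi_k\equiv\sum_l\big[(a_k-l-A)f_l-(\Lambda-u_k)f_{l+1}\big]\phi_{a_k-l}=0,$$
$$P_j\Phi_k\equiv\sum_l\big[(\partial_j-\omega_j)f_l-(E_j-\delta_{jk})f_{l+1}\big]\phi_{a_k-l}=0 .$$
If $a_k\notin\mathbb Z$, these are equalities. If $a_k\in\mathbb Z$, take the coefficient of $\log x$. In either case $\Psi_k$ solves (1) formally.

Regard $\psi$ as a formal power series in $n+1$ variables at $p=(u_k^c,u^c)$. The Euler field at $p$ is
$$\mathcal E=(\lambda-u_k^c)\partial_\lambda+\sum_j(u_j-u_j^c)\partial_j .$$
For every $j\sim k$ we have $\mathcal E(\lambda-u_j)=\lambda-u_j$. Contracting (1) with $\mathcal E$ therefore gives $\mathcal E\psi=(M-\rho)\psi$, where
$$M=\sum_{j\sim k}B_j+\sum_{j\not\sim k}\frac{\mathcal E(\lambda-u_j)}{\lambda-u_j}B_j+\sum_j(u_j-u_j^c)\,\omega_j .\tag{8}$$
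*All the poles of the cluster of $k$ have cancelled.*

Let $W_k$ be the set of points of $\mathbb C\times U$ whose segment to $p$ misses the hyperplanes $\lambda=u_j$, $j\not\sim k$. This set is open and star-shaped, and $M$ is holomorphic on it. It contains $\Sigma_k^\theta\times\mathbb D$, which is convex, contains $p$ and misses those hyperplanes.

By Lemma 2, $\psi$ converges and extends to $W_k$. By the identity theorem, its coefficients along $x=0$ are the given ones, and the formal identities above hold as identities of functions. ∎

For each $u\in\mathbb D$, the equation $P_0\Psi=0$ continues $\Psi_k$ from the connected set $\Sigma_k^\eta\setminus\bigcup_j L_j$ to the simply connected cut plane. The result is holomorphic on $\mathcal P$, and it solves (1) by the identity theorem.

For large $\lambda$, solutions of $P_0\Psi=0$ satisfy $|\partial_\lambda\Psi|\le C|\Psi|/|\lambda|$. By Gronwall's inequality and (1), the functions $\Psi_k$, $\Phi_k$ and their derivatives grow at most polynomially in $\lambda$, uniformly in $u$. This justifies the differentiations, integrations by parts and contour deformations below.

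## 4. The Laplace transform

For admissible $\theta$ and $z\in\Pi_\theta$, put
$$y_k^\theta(z,u)=\frac1{2\pi i}\int_{\gamma_k^\theta}e^{z\lambda}\,\Phi_k(\lambda,u)\,d\lambda.\tag{9}$$
By Proposition 3, a single contour in the variable $x$ serves for all $u$ near $\mathbb D$. So $y_k^\theta$ is holomorphic on $\Pi_\theta\times\mathbb D$. We prove (i)–(iii) for these integrals, and identify them with (4) in §5.

**The equations.** Integration by parts shows that $z\nabla_0y_k^\theta$ and $\nabla_jy_k^\theta$ are the transforms of $P_0\Phi_k$ and $P_j\Phi_k$. The motion of the contour with $u_k$ contributes only the integral of a $\lambda$-derivative, which is zero. The functions $P_0\Phi_k$ and $P_j\Phi_k$ are holomorphic on $W_k$, so their transforms vanish. Hence $y_k^\theta$ solves (3).

**Changing the direction.** By the definition of $\Psi_k$,
$$\Phi_k(x)-\Phi_k(xe^{-2\pi i})=\beta_k\Psi_k(x),\qquad\beta_k=e^{2\pi ia_k}\alpha_k .$$
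Let $\theta'<\theta$ be admissible, and let $z\in\Pi_\theta\cap\Pi_{\theta'}$. Subtract the two integrals (9), using circles of the same radius $r$, and pair the points $x$ and $xe^{-2\pi i}$. This gives
$$y_k^{\theta'}-y_k^\theta=\frac{\beta_k}{2\pi i}\int_{\partial V}e^{z\lambda}\Psi_k\,d\lambda,\qquad V=\{|x|>r,\ \theta'<\arg x<\theta\}.\tag{10}$$
The boundary is positively oriented, and $e^{z\lambda}$ decays exponentially in $V$.

If all of $[\theta',\theta]$ is admissible, then $\Psi_k$ is holomorphic in $V$ and (10) vanishes. So the matrices $(y_1^\theta,\dots,y_n^\theta)$, for $\theta\in J-h\pi$, glue to a solution $Y_h$ on $\mathcal S_h\times\mathbb D$. The linear equation $\nabla_0Y=0$ continues it holomorphically to $\mathcal R\times\mathbb D$.

**Asymptotics.** Hankel's integral, or Euler's when $s\in\mathbb Z_{<0}$, gives
$$\frac1{2\pi i}\int_{\gamma_k^\theta}e^{zx}\phi_s(x)\,dx=z^s\qquad(s\in\mathbb C,\ z\in\Pi_\theta).$$
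Take $N>\operatorname{Re}a_k$ and remove the terms $l<N$ from (7). In the integral of the remainder, the circle can be shrunk to a point. What is left is the integral of the remainder's jump along $\arg x=\theta$.

By Proposition 3 and polynomial growth, this jump is at most $C|x|^{N-\operatorname{Re}a_k-1}e^{|x|}$, uniformly on $\mathbb D$. Hence, for each $\delta>0$,
$$e^{-u_kz}y_k^\theta=\sum_{l<N}f_lz^{a_k-l}+O(|z|^{\operatorname{Re}a_k-N})$$
as $z\to\infty$ in $\Pi_\theta$ with $\operatorname{Re}(ze^{i\theta})\le-\delta|z|$. Finitely many such regions cover any closed subsector of $\mathcal S_h$. This proves the expansion in (ii), and the description of its coefficients is (7). Since $F_0=I$, the matrix $Y_h$ is invertible, which completes (i).

**Stokes matrices.** Both $Y_h$ and $Y_{h+1}$ solve the whole system (3), so $S_h$ is constant. By (ii), on the ray $\arg z=\tau+h\pi$,
$$z^Be^{z\Lambda}S_he^{-z\Lambda}z^{-B}=I+O(z^{-N})\quad\text{for every }N.$$
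Set $u=u^c$. For $j\sim k$, we get $z^{a_j-a_k}(S_h)_{jk}=\delta_{jk}+O(z^{-N})$ for every $N$. This proves (iii).

## 5. Identification of the selected solutions

Fix a generic $u$.

**Lemma 4.** *Near $u_k$, every solution of $P_0\Psi=0$ equals $c\,\Phi_k+\mathrm{hol}$ for a unique constant $c$. If $a_k\notin\mathbb Z_{<0}$, the value $c=1$ occurs.*

*Proof.* Since $f_0\ne0$, the function $\Phi_k$ is not holomorphic at $x=0$. This gives uniqueness.

Let $g=\sum g_mx^m$ be a holomorphic germ. For $R=\sum R_mx^m$, the equation $P_0R=g$ reads
$$(m+1)(\Lambda-u_k)R_{m+1}=(A+m+1)R_m+g_m\qquad(m\ge0).\tag{11}$$
Suppose $a_k\notin\mathbb Z_{<0}$. Then row $k$ determines $(R_m)_k$ from the other entries of $R_m$. The other rows determine $(R_{m+1})_q$ for $q\ne k$. Thus $n-1$ entries of $R_0$ are free. Also $|R_{m+1}|\le C(|R_m|+|g_m|+|g_{m+1}|)$ with $C$ independent of $m$, so $R$ converges.

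Taking $g=0$ gives $n-1$ independent holomorphic solutions. Taking $g=-P_0\Phi_k$ gives a solution $\Phi_k+R$. Together they form a basis.

Now suppose $a_k=-N\in\mathbb Z_{<0}$. Then $\partial_\lambda^N\Psi$ solves the equation with $A+NI$ in place of $A$. This shift preserves (2) and (5), and replaces $\Phi_k$ by $(-\partial_\lambda)^N\Phi_k+\mathrm{hol}$. By the first case, $\partial_\lambda^N(\Psi-c\Phi_k)$ is holomorphic for some $c$. Hence so is $\Psi-c\Phi_k$. ∎

If $a_k\notin\mathbb Z_{<0}$, then Proposition 3 and Lemma 4 give a singular solution of the form required in §1. Its normalization forces $c=1$. Its non-integer power part, or its coefficient of $\log x$, is therefore our $\Psi_k$.

If $a_k\in\mathbb Z_{<0}$, our $\Psi_k$ has the required form by (7). It is unique, because a difference of two such solutions would begin with a term $R_mx^m$, $m\ge-a_k$, and (11) forces $R_m=0$. In this case either $\Psi_k^{\rm sing}=\Phi_k+\mathrm{hol}$ exists, or every solution has $c=0$.

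In all cases, then, the connection coefficients exist and are characterized by
$$\Psi_k=c_{jk}\Phi_j+\mathrm{hol}\quad\text{at }\lambda=u_j.\tag{12}$$
If $j\sim k$ and $j\ne k$, then $\Psi_k$ is holomorphic at $u_j$ by Proposition 3. So $c_{jk}=0$.

Finally, (4) equals (9). For $a_k\notin\mathbb Z_{<0}$, the difference $\Psi_k^{\rm sing}-\Phi_k$ is holomorphic at $u_k$, hence along the cut, and contributes nothing. For $a_k\in\mathbb Z_{<0}$, shrink the circle in (9) and use the jump $2\pi i\Psi_k$.

## 6. The Stokes formula

Keep $u$ generic. Apply (10) with $\theta=\eta$ and $\theta'=\eta-\pi+\delta$, where $\delta$ and $r$ are small. Then $V$ contains the cuts $L_j$ with $\operatorname{Re}(e^{i\tau}(u_j-u_k))<0$, and meets no other cut. On $\partial V$, the branch of $\Psi_k$ is that of the cut plane.

By Cauchy's theorem, we may replace $\partial V$ by the sum of the contours $\gamma_j^\eta$ around these cuts. By (12),
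$$\frac1{2\pi i}\int_{\gamma_j^\eta}e^{z\lambda}\Psi_k\,d\lambda=c_{jk}\,y_j^\eta .$$
The terms with $j\sim k$ vanish. For $j\not\sim k$, admissibility of $\eta$ shows that $L_j\subset V$ exactly when $j\prec k$. Therefore
$$Y_1e_k=Y_0e_k+e^{2\pi ia_k}\alpha_k\sum_{j\prec k}c_{jk}Y_0e_j .$$
This is the formula for $S_0$.

Next take $\theta'=\eta$ and $\theta=\eta+\pi-\delta$. Now $V$ contains the cuts on the other side of $L_k$. The branch of $\Psi_k$ on $\partial V$ is $e^{-2\pi ia_k}$ times that of the cut plane. The same argument gives
$$Y_{-1}e_k=Y_0e_k-\alpha_k\sum_{j\succ k}c_{jk}Y_0e_j ,$$
which computes $S_{-1}^{-1}$.

The function $\Phi_k(xe^{-2\pi i})-e^{2\pi ia_k}\Phi_k(x)$ is holomorphic on $W_k$. So (9) gives $Y_{h+2}(ze^{2\pi i})=Y_h(z)e^{2\pi iB}$. Hence $S_1^{-1}=e^{-2\pi iB}S_{-1}^{-1}e^{2\pi iB}$, and (iv) follows.

Formula (iv) holds at every generic $u$, the Stokes matrices are constant, and $\alpha_k\ne0$. So $c_{jk}$ is independent of $u$ for $j\not\sim k$. The remaining off-diagonal coefficients vanish, while $c_{kk}$ is $0$ for integer $a_k$ and $1$ otherwise. This completes (0) and the proof of the theorem. ∎

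## 7. Complement: singular solutions on the whole polydisc

The theorem involves only the singular part of $\Psi_k^{\rm sing}$ at generic $u$. We now show that the connection relations and the singular solutions extend to all of $\mathbb D$. Fix a cluster $K$, and let $D$ be the closed disc of radius $\epsilon$ about $u_k^c$, for $k\in K$.

**Proposition 5.**

**(a)** *For each solution $\Psi$ of (1) on $\mathcal P$, there are constants $c_j$ such that $\Psi-\sum_{j\in K}c_j\Phi_j$ extends holomorphically to $D\times\mathbb D$. For $\Psi=\Psi_k$, with any $k$, these constants are the $c_{jk}$.*

**(b)** *Let $k\in K$ and $a_k\in\mathbb Z$. Unless it is zero, $\Psi_k^{\rm sing}$ can be chosen as a solution of (1) of the form*
$$\Phi_k+\sum_{j\in K\setminus\{k\},\ a_j\in\mathbb Z}r_j\Phi_j+H,$$
*with $r_j$ constant and $H$ holomorphic on $D\times\mathbb D$. If no exponent in $K$ is a negative integer, one can take all $r_j=0$.*

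*Proof.* (a) Lemma 4 defines $c_j(u)$ for generic $u$. Take the Laplace transform of $\Psi$ along a fixed contour enclosing exactly the cuts of $K$. It solves (3), so it is a constant combination of the $y_j^\eta$. For generic $u$ it equals $\sum_{j\in K}c_j(u)y_j^\eta$. Hence the $c_j$ are constant.

For generic $u$, the difference $G=\Psi-\sum_{j\in K}c_j\Phi_j$ is holomorphic on a fixed disc slightly larger than $D$. Its values continued along the boundary circle are holomorphic in $u$ on all of $\mathbb D$. Cauchy's integral over that circle gives the extension, since generic points are dense.

(b) By integrability, every solution at a fixed generic $u$ extends to a solution of (1) on $\mathcal P$. Choose one with $c_k=1$, and subtract $c_j\Psi_j$ for each $j\in K$ with $a_j\notin\mathbb Z$. This gives the stated form.

Suppose no exponent in $K$ is a negative integer. The $K\times K$ block of $A(u^c)$ is diagonal. So $M(p)$ in (8) has the $|K|$ eigenvalues $-a_j-1\notin\mathbb Z_{\ge0}$, $j\in K$, and its other eigenvalues are zero.

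Consider a nonzero solution holomorphic at $p$. Its lowest homogeneous term $v$, of degree $m$, satisfies $M(p)v=mv$. Hence $m=0$ and $v\in\ker M(p)$. The solutions holomorphic at $p$ therefore form a space of dimension at most $n-|K|$. By (a), the map $\Psi\mapsto(c_j)_{j\in K}$ is onto, so we may prescribe $c_j=\delta_{jk}$. ∎

Part (b) gives the form stated in [G21, Theorem 5.1] whenever $K$ does not contain both a negative and a nonnegative integer exponent. In the mixed case that statement omits the terms coupling the two kinds, and these terms can be necessary. For example, take
$$n=2,\qquad u^c=0,\qquad A=\begin{pmatrix}-1&u_1-u_2\\0&0\end{pmatrix}.$$
Then (H) holds, and (1) has the fundamental solution
$$\begin{pmatrix}1&\log(\lambda-u_2)-\log(\lambda-u_1)\\0&(\lambda-u_2)^{-1}\end{pmatrix}.$$
Every solution with a pole at $u_2$ is also singular at $u_1$. Moreover $\Psi_2=-\Psi_1=e_1$, so the linear independence clause of that auxiliary theorem also needs a restriction. Neither point affects the main theorem proved above.
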